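\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{fact}{}[section]
\newtheorem{notation}[fact]{Notation}
\newtheorem{definition}[fact]{Definition}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{example}[fact]{Example}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{remark}[fact]{Remark}
\newtheorem{tabla}[fact]{Table}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{CHERN NUMBERS DO NOT DETERMINE THE EXISTENCE OF ULRICH BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Eisenbud and Schreyer (see \cite{ES1}), the cohomology
tables of vector bundles on a projective space span the same convex cone
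as the tables of the supernatural bundles. The same cone is found on any
polarized variety of that dimension which carries an Ulrich bundle (see
\cite{ES2}), and it was asked in \cite{ESW} whether such a bundle always
exists. Anghel has recently shown that it does not. Following an idea of
Beauville, he uses Bogomolov's inequality to see that a complex surface
whose degree $d$ is smaller than its signature $\tau$ has no Ulrich
bundle, and he exhibits such surfaces (see \cite{An1}). They do not even
have bundles without intermediate cohomology (see \cite{An2}).

Two problems arise from this. The first is to decide whether the
existence of Ulrich bundles is governed by a numerical condition. The
obstruction has been extended to higher dimension by Lopez (see
\cite{Lo}), to weakly Ulrich bundles by Genc and Lopez (see \cite{GL}),
and to sequences of sheaves by Anghel and Chindea (see \cite{AC2}). In
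each case it is an inequality between Chern numbers.

The second problem is to find the cone of cohomology tables of a surface
with $d<\tau$. The roots $z_1,z_2$ of the Hilbert polynomial of a
semistable bundle always satisfy $(z_1-z_2)^2\geq\tau/d$. Anghel asks
whether conditions of this kind, corrected so as to allow for unstable
bundles, cut the cone of the surface out of that of $\PP^2$ (see
\cite[\S 12, Question 4]{An3}, and its restatement in \cite{AC1}).

\vspace{4mm}

We answer both questions in the negative. For every integer $m$, the
surfaces with $\tau/d=m/7$ have infinitely many different cones, and
these omit supernatural tables whose roots are as far apart as we like
(Theorem~\ref{thm:cones}). Moreover, in every dimension $n\geq2$ there
are two polarized manifolds with exactly the same Chern numbers, one with
an Ulrich line bundle and the other with no nonzero bundle without
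intermediate cohomology (Theorem~\ref{thm:twins}). For $n=2$ the first
is a product of two curves, so the second has signature zero.

The construction is elementary. It rests on a double cover that lowers
$\tau/d$ and leaves the cone unchanged. We obtain neither a description
of the cones nor a criterion for the existence of Ulrich bundles.

\vspace{4mm}

Section 2 fixes the notation and lists the results that we quote. In
section 3 we construct the surfaces and prove the statement on cones. In
section 4 we match their Chern numbers with those of a product of curves.

\section{Generalities}

We work over $\CC$. A polarized manifold $(X,H)$ is a smooth connected
projective variety with a very ample divisor.

\begin{notation}\rm
We write $E(t)$ for $E\otimes\OO_X(tH)$. If $X$ is a surface with
canonical divisor $K$, we put
\[ d=H^2,\qquad
   \tau=K^2-8\chi(\OO_X)=\frac{K^2-2c_2(X)}{3}. \]
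The Chern numbers of $(X,H)$ are the degrees of the top-dimensional
monomials in $H$ and the classes $c_i(X)$. For a surface they amount to
$H^2$, $HK$, $K^2$ and $c_2(X)$.
\end{notation}

\begin{definition}\rm
Let $E$ be a nonzero vector bundle on a polarized manifold of dimension
$n$. It is \emph{ACM} if $H^i(E(t))=0$ for $0<i<n$ and all $t\in\ZZ$. It
is \emph{Ulrich} if $E(-1),\dots,E(-n)$ have no cohomology. Ulrich
bundles are ACM (see \cite{Be}).

The \emph{cohomology table} of $E$ is the array $\gamma_{i,t}=h^i(E(t))$.
We denote by $\Cone(X,H)$ the convex cone spanned by all these tables.
Its closure is taken with respect to convergence of each entry.

On a surface, the \emph{supernatural table} with integer roots $z_1>z_2$
has a single possibly nonzero entry in each column $t$, equal to
$|(t-z_1)(t-z_2)|$. This entry lies in row $0$ for $t>z_1$, in row $1$
for $z_2<t<z_1$, and in row $2$ for $t<z_2$.
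\end{definition}

The following facts will be needed.

\begin{fact}\label{bogomolov}\rm
For a torsion-free sheaf $G$ of rank $r>0$ on a polarized surface, set
\[ b(G)=\frac{\chi(G(-1))-\chi(G(-2))}{rd}
       =\frac1d\Big(\frac{c_1(G)}{r}-\frac K2\Big)H-\frac32 . \]
This is an increasing affine function of the slope of $G$. With
$\Delta=2rc_2-(r-1)c_1^2$, the Riemann--Roch formula reads
\[ \chi(G(t))=\frac r2\Big(\frac{c_1(G)}r+tH-\frac K2\Big)^2
   -\frac{r\tau}8-\frac{\Delta(G)}{2r}. \]
If $G$ is slope semistable, then $\Delta(G)\geq0$ by Bogomolov's
inequality (see \cite[Theorem 3.4.1]{HL}). The Hodge index theorem then
gives
\[ \chi(G(t))\leq\frac{rd}2
   \Big[\Big(t+b(G)+\frac32\Big)^2-\frac{\tau}{4d}\Big]. \]
\end{fact}

\begin{fact}\label{anghel}\rm
(Anghel; see \cite{An2}, and the introduction of \cite{GL} for this
form.) A polarized manifold of dimension $n\geq2$ with
\[ (n+1)H^n<\big(K_X^2-2c_2(X)\big)H^{n-2} \]
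has no ACM bundle.
\end{fact}

\begin{fact}\label{coskun}\rm
(Coskun and Huizenga; see \cite{CH}.) If $(X,H)$ is a polarized surface,
then $(X,gH)$ has an Ulrich bundle for all sufficiently large $g$.
\end{fact}

\begin{fact}\label{push}\rm
A finite surjective morphism $p:X'\to X$ of manifolds is flat. Hence
$p_*$ takes a vector bundle on $(X',p^*H)$ to a vector bundle on $(X,H)$
with the same cohomology table.
\end{fact}

\section{Surfaces with a given ratio of signature to degree}

In this section we show that $\tau/d$ does not control the cone
$\Cone(X,H)$. We begin with the double covers. The use of Clifford
matrices in the next lemma is the classical device for producing Ulrich
modules on hypersurface sections (see \cite{HUB}).

\begin{lemma}\label{lem:double}
Let $(S,H)$ be a polarized surface with $H=A+F$, where $A$ and $F$ are
globally generated and $A^2>0$. Let $q$ be a general quadratic form in
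the sections of $A$, and let $p:S'\to S$ be the double cover $w^2=q$.
Then:
\begin{itemize}
\item[i)] $S'$ is smooth and connected, and $p^*H$ is very ample;
\item[ii)] $K_{S'}=p^*(K_S+A)$ and $\tau(S')=2\big(\tau(S)-A^2\big)$;
\item[iii)] $\Cone(S',p^*H)=\Cone(S,H)$.
\end{itemize}
\end{lemma}

\noindent{\em Proof:}
The branch curve $\{q=0\}$ is nonempty, and it is smooth by Bertini's
theorem. So $S'$ is smooth and connected. We have
\[ H^0(S',p^*H)=H^0(S,H)\oplus w\cdot H^0(S,F). \]
For $z\in H^0(A)$ and $s\in H^0(F)$, the coordinate ring of the affine
set $\{zs\neq0\}\subset S$ is generated by $H^0(H)/zs$. That of its
preimage is obtained by adjoining $w/z=ws/zs$. These sets cover $S$, so
$p^*H$ is very ample.

The formula for $K_{S'}$ is Hurwitz's. Since
$p_*\OO_{S'}=\OO_S\oplus\OO_S(-A)$, we get
\[ K_{S'}^2=2(K_S+A)^2,\qquad
   \chi(\OO_{S'})=2\chi(\OO_S)+\tfrac12A(A+K_S), \]
and the value of $\tau(S')$ follows.

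One inclusion in iii) is \ref{push}. For the other, write $q=\sum y_i^2$
with $y_i\in H^0(A)$. Choose anticommuting complex matrices $M_i$, of
some size $N$, with $M_i^2=1$. Then $M=\sum y_iM_i$ satisfies
$M^2=q\cdot\mathrm{Id}$. Given a vector bundle $E$ on $S$, let $w$ act on
$E^{\oplus N}$ through $M$. This defines a coherent sheaf $E'$ on $S'$
with $p_*E'=E^{\oplus N}$. It has depth two at every closed point, so it
is locally free, and its table is $N$ times that of $E$. \qed

\begin{example}\label{ex:Y}\rm
We recall the surfaces used in \cite{An1}. They are Hirzebruch's Kummer
covers of the Hesse arrangement (see \cite{Hi}), and we present them so
that Lemma~\ref{lem:double} visibly applies.

The Hesse pencil of plane cubics contains four triangles, with sides
$\ell_1,\dots,\ell_{12}$. Each of the nine base points lies on one side
of each triangle. The other intersection points of the lines are the
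twelve vertices. Each line contains three base points and two vertices.

Fix $k\geq3$. Embed $\PP^2$ in $\PP^{11}$ by the forms $\ell_i$, and let
$Z\subset\PP^{11}$ be its preimage under $(z_i)\mapsto(z_i^k)$. This is a
complete intersection, hence connected, and it has degree $k^{11}$ over
$\PP^2$. It is smooth except over the base points. At a point over a base
point exactly four coordinates vanish. In these four coordinates, $Z$ is
analytically the cone over the smooth Kummer cover of $\PP^1$ branched at
four points.

For $a=1,\dots,4$, let $T_a$ be the product of the three coordinates
belonging to the $a$-th triangle. The common zeros of the $T_a$ on $Z$
are the singular points. At such a point each $T_a$ is a unit times one
of the four vanishing coordinates, so the $T_a$ generate the maximal
ideal. Therefore the blow-up
\[ Y_k\subset\PP^{11}\times\PP^3 \]
of the ideal $(T_1,\dots,T_4)$ is a smooth connected surface. Let $A$ and
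$F$ be the restrictions of the two hyperplane classes. They are globally
generated, and $H=A+F$ is very ample.

Let $P$ be the blow-up of $\PP^2$ at the nine base points. Denote by $h$
the class of a line and by $f=-K_P$ the class of a fibre of the pencil,
so that $h^2=1$, $hf=3$ and $f^2=0$. Raising all coordinates to the
$k$-th power gives a finite map $\pi:Y_k\to P$ of degree $k^{11}$, with
$\pi^*h=kA$ and $\pi^*f=kF$. Hence
\[ A^2=k^9,\qquad AF=3k^9,\qquad F^2=0,\qquad H^2=7k^9. \]

The branch divisor of $\pi$ has normal crossings. It consists of the
twelve lines, of total class $4f$, and the nine exceptional curves, of
total class $3h-f$. Locally $\pi$ extracts a $k$-th root of the equation
of each branch. Thus, numerically,
\[ K_{Y_k}=\pi^*\Big(-f+\Big(1-\frac1k\Big)(3h+3f)\Big)
          =(3k-3)A+(2k-3)F. \]
The branch divisor has $48$ nodes. Its smooth locus has Euler number
$12(-3)+9(-2)=-54$, and its complement has Euler number $12+54-48=18$.
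So
\[ K_{Y_k}^2=k^9(45k^2-108k+63),\qquad c_2(Y_k)=k^9(18k^2-54k+48), \]
and $\tau(Y_k)=(3k^2-11)k^9$, in agreement with \cite{An1}.
\end{example}

\begin{example}\label{ex:X}\rm
Starting from $Y_k$, apply Lemma~\ref{lem:double} $j$ times, always with
the pull-backs of $A$ and $F$, for which we keep the same letters. We
obtain a surface $X_{k,j}$, finite over $Y_k$ and polarized by $H=A+F$.
Put
\[ D=2^jk^9,\qquad u=3k-3+j,\qquad v=2k-3. \]
By induction on $j$ we have $A^2=D$, $AF=3D$, $F^2=0$ and
\begin{equation}\label{eq:inv}
 K\equiv uA+vF,\qquad d=7D,\qquad \tau=(3k^2-11-j)D.
\end{equation}
On the other hand, $\Cone(X_{k,j},H)=\Cone(Y_k,H)$ for every $j$.
\end{example}

To deal with closures of cones we need a linear inequality valid for all
bundles, semistable or not. Lower bounds of this nature are due to Anghel
and Chindea (see \cite{AC1}, \cite{AC2}). We prove the version that we
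use.

\begin{proposition}\label{prop:linear}
Let $(S,H)$ be a polarized surface, and let $g$ be a positive integer
with $g^2d<\tau$. There is a constant $c>0$ such that, for every vector
bundle $E$ on $S$ and every $z\in\ZZ$,
\[ \sum_{i=0}^2\Big(h^i(E(z))+h^i(E(z-g))\Big)\geq c\cdot\rk E. \]
\end{proposition}

\noindent{\em Proof:}
Replacing $E$ by $E(z+g)$ and then $H$ by $gH$, we may assume that $g=1$
and $z=-1$. Call $\varepsilon$ the left-hand side. Since $\tau>d$, we can
fix $\eta>0$ with
\[ \lambda:=\frac12\Big[\frac\tau{4d}-\Big(\frac12+\eta\Big)^2\Big]>0. \]

\noindent{\em Claim:} There is a constant $C$, independent of $E$, with
the following property. If all the Harder--Narasimhan factors of a
subsheaf $G\subset E$ have $b>\eta$, then
\[ d\cdot\rk G\leq\varepsilon/\eta,\qquad
   \chi(G(-2))\leq\chi(G(-1))\leq C\varepsilon. \]

\noindent{\em Proof of the Claim:} We may assume $G\neq0$. Let
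$\Gamma\in|H|$ be general, so that $G_{|\Gamma}$ is a subsheaf of
$E_{|\Gamma}$. Then
\[ \eta\, d\cdot\rk G\leq\chi(G_{|\Gamma}(-1))\leq h^0(G_{|\Gamma}(-1))
   \leq h^0(E(-1))+h^1(E(-2))\leq\varepsilon. \]
This is the first inequality. For $t\geq-1$ we have
\[ \chi(G(t))-\chi(G(t-1))=d\cdot\rk G\cdot(b(G)+t+1)\geq0, \]
so $\chi(G(t))$ is nondecreasing from $t=-2$ on.

Fix an integer $t_0\geq0$ with $2t_0d\geq HK$. Each Harder--Narasimhan
factor of $G(t_0)$ has slope greater than $HK$, so $H^2(G(t_0))=0$ by
Serre duality. Hence
\begin{align*}
 \chi(G(-1))\leq\chi(G(t_0))\leq h^0(G(t_0))
 &\leq h^0(G(-1))+\sum_{t=0}^{t_0}h^0(G_{|\Gamma}(t))\\
 &\leq\varepsilon+\sum_{t=0}^{t_0}
   \Big(\varepsilon+(t+1)\frac\varepsilon\eta\Big),
\end{align*}
which proves the claim.

\vspace{4mm}

Now take the terms $E'\subset E''$ of the Harder--Narasimhan filtration
of $E$ such that the factors of $E'$ have $b>\eta$, those of $E''/E'$
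have $|b|\leq\eta$, and those of $Q=E/E''$ have $b<-\eta$. We bound the
three pieces separately.

The claim applies directly to $E'$.

By Serre duality, the bundle $E^*\otimes\omega_S(3)$ has the same
$\varepsilon$ as $E$. It contains $\widehat Q=Q^*\otimes\omega_S(3)$,
whose factors have $b>\eta$, because this duality changes the sign of
$b$. The claim gives $d\cdot\rk Q\leq\varepsilon/\eta$ and
\[ \chi(Q(-1))\leq\chi(Q^{**}(-1))=\chi(\widehat Q(-2))
   \leq C\varepsilon. \]

Finally, \ref{bogomolov} applied to each factor of $E''/E'$ gives
\[ \chi\big((E''/E')(-1)\big)\leq-\lambda d\cdot\rk(E''/E')
   \leq-\lambda\big(d\cdot\rk E-2\varepsilon/\eta\big). \]

Adding up, we find
\[ -\varepsilon\leq\chi(E(-1))\leq
   2C\varepsilon+2\lambda\varepsilon/\eta-\lambda d\cdot\rk E, \]
and the proposition follows. \qed

\begin{theorem}\label{thm:cones}
Let $m$ be an integer.
\begin{itemize}
\item[i)] For every $g_0\geq1$ there is a polarized surface $(X,H)$ with
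$\tau/d=m/7$ such that the closure of $\Cone(X,H)$ contains no
supernatural table with $z_1-z_2\leq g_0$.
\item[ii)] The cones of the polarized surfaces with $\tau/d=m/7$ have
infinitely many different closures.
\end{itemize}
In particular, neither $\Cone(X,H)$ nor its closure can be defined by
conditions that depend on the surface only through $\tau/d$. This remains
so among surfaces with $d<\tau$.
\end{theorem}

\noindent{\em Proof:}
Choose $k\geq3$ with $3k^2-11>\max(7g_0^2,m)$, and take $X=X_{k,j}$ with
$j=3k^2-11-m$. Then $\tau/d=m/7$ by (\ref{eq:inv}), and
$\Cone(X,H)=\Cone(Y_k,H)$.

For a table $\gamma$, put
\[ e(\gamma)=\sum_{i=0}^2(-1)^i
   (\gamma_{i,0}-2\gamma_{i,-1}+\gamma_{i,-2}). \]
On the table of a bundle $E$ over a surface of degree $d$, this linear
form takes the value $d\cdot\rk E$. For $1\leq g\leq g_0$,
Proposition~\ref{prop:linear} applies to $Y_k$. So there is $c>0$ such
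that
\begin{equation}\label{eq:linear}
 \sum_{i=0}^2(\gamma_{i,z}+\gamma_{i,z-g})\geq c\,e(\gamma)
 \qquad(z\in\ZZ,\ 1\leq g\leq g_0)
\end{equation}
on $\Cone(X,H)$. Each of these inequalities involves finitely many
entries, so it also holds on the closure. The supernatural table with
roots $z$ and $z-g$ has $e=2$ and vanishes in these two columns. It
therefore violates (\ref{eq:linear}), which proves i).

For ii), suppose that finitely many surfaces with $\tau/d=m/7$ are given.
By \ref{coskun}, there is a $g_0$ such that each of them has an Ulrich
bundle for $g_0H$. The table of such a bundle has $e>0$ and vanishes in
the columns $-g_0$ and $-2g_0$. By (\ref{eq:linear}), it lies outside the
closed cone of the surface constructed in i) for this $g_0$. So the list
can always be enlarged.

The last assertion is the case $m\geq8$. \qed

\vspace{4mm}

For instance, when $m=10$, the condition $(z_1-z_2)^2\geq\tau/d$ admits
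every supernatural table except the Ulrich ones, whereas the theorem
excludes all those with $z_1-z_2\leq g_0$.

\section{Manifolds with the Chern numbers of a product}

So far we have fixed only one ratio. In this section we fix all the Chern
numbers, by comparing $X_{k,j}$ with a product of two complete
intersection curves.

\vspace{4mm}

\noindent{\bf Convention:} From now on $k=2^\kappa$ with $\kappa\geq5$,
and $j=3k^2-11$. The numbers $D=2^{j+9\kappa}$, $u$ and $v$ are those of
Example~\ref{ex:X}. Note that $X_{k,j}$ now has signature zero.

\begin{lemma}\label{lem:curves}
There are smooth complete intersection curves $C_1$ and $C_2$, with
hyperplane classes $B_1$ and $B_2$, such that
\[ K_{C_1}=(u+6v)B_1,\qquad K_{C_2}=uB_2,\qquad
   \deg B_1\cdot\deg B_2=D/2. \]
\end{lemma}

\noindent{\em Proof:}
We use equations of degrees $2$, $4$ and $8$, to which we give the
weights $1$, $3$ and $7$. Consider a smooth complete intersection curve
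whose equations have total weight $N$ and include exactly $\alpha$ octics
and $\beta$ quartics. Its canonical sheaf is $\OO(N-2)$ and its degree is
$2^{N-4\alpha-\beta}$. Thus our two curves must have total weights
\[ N_1=u+6v+2,\qquad N_2=u+2,\qquad N_1+N_2=2j+18k-20. \]
If $\alpha$ and $\beta$ now count the octics and quartics of both curves
together, the condition on the degrees becomes
\[ 4\alpha+\beta=N_1+N_2-(j+9\kappa-1)=j+18k-19-9\kappa. \]
The right-hand side is positive, and we solve this equation with
$\alpha\geq0$ and $0\leq\beta\leq3$. Since $k\geq32$, we have $j\geq54k$,
so
\[ 7\alpha+3\beta\leq\tfrac74(j+18k-19)+4\leq N_1+N_2-6. \]

Assign these $\alpha+\beta$ equations to $C_1$ one at a time, and stop
when the next one would bring the weight above $N_1$. If some are left
over, the weight already assigned is at least $N_1-6$. The remaining ones
then have weight at most $N_2$, and we assign them to $C_2$. Finally,
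complete both lists with quadrics and choose all equations general. \qed

\begin{example}\label{ex:T}\rm
Let $T=C_1\times C_2$, polarized by the very ample divisor $H=7B_1+B_2$.
On $T$ we have $B_1^2=B_2^2=0$, $B_1B_2=D/2$ and
$K_T=(u+6v)B_1+uB_2$. Like any product of curves, $T$ has signature zero.

Let $\theta_i$ be a general line bundle on $C_i$ of degree one less than
the genus, so that $\theta_i$ has no cohomology. By the K\"unneth
formula,
\[ U=\theta_1(7B_1)\boxtimes\theta_2(2B_2) \]
is an Ulrich line bundle on $(T,H)$. For the same reason,
$U\boxtimes\OO(2)$ is an Ulrich line bundle on $T\times\PP^{n-2}$ with
its Segre polarization. This is the usual construction for products (see
\cite{ESW}).
\end{example}

\begin{tabla}\label{tabla}\rm
Examples \ref{ex:X} and \ref{ex:T} give the following invariants.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $X_{k,j}$ & $T$\\
\hline\hline
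$H$ & $A+F$ & $7B_1+B_2$\\ \hline
$K$ & $uA+vF$ & $(u+6v)B_1+uB_2$\\ \hline
$H^2$ & $7D$ & $7D$\\ \hline
$HK$ & $(4u+3v)D$ & $(4u+3v)D$\\ \hline
$K^2$ & $u(u+6v)D$ & $u(u+6v)D$\\ \hline
$c_2$ & $u(u+6v)D/2$ & $u(u+6v)D/2$\\ \hline
\end{tabular}
\end{center}
The last row follows from the previous one, since both signatures vanish.
\end{tabla}

\vspace{4mm}

This leads to our main theorem.

\begin{theorem}\label{thm:twins}
Let $n\geq2$ and $g_0\geq1$. There are polarized manifolds $(V,H)$ and
$(V',H')$ of dimension $n$, with the same Chern numbers, such that:
\begin{itemize}
\item[i)] $(V,H)$ has an Ulrich line bundle, and
$\Cone(V,H)=\Cone(\PP^n,\OO(1))$;
\item[ii)] for $1\leq g\leq g_0$, the manifold $(V',gH')$ has no ACM
bundle, and in particular no Ulrich bundle, of any rank.
\end{itemize}
\end{theorem}

\noindent{\em Proof:}
Choose $k=2^\kappa\geq32$ so large that
\begin{equation}\label{eq:k}
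 7(n+1)\binom n2g_0^2<3(3k^2-11).
\end{equation}
Put $V=T\times\PP^{n-2}$ and $V'=X_{k,j}\times\PP^{n-2}$, with the Segre
polarizations, and let $\xi$ be the hyperplane class of $\PP^{n-2}$.

For a polarized surface $(S,H)$, the product $S\times\PP^{n-2}$ has total
Chern class $c(S)(1+\xi)^{n-1}$ and polarization $H+\xi$. Its Chern
numbers are therefore linear combinations of $H^2$, $HK$, $K^2$ and
$c_2(S)$, with coefficients independent of $S$. By Table~\ref{tabla}, $V$
and $V'$ have the same Chern numbers.

An Ulrich line bundle $U_V$ on $V$ was given in Example~\ref{ex:T}. The
equality of the cones is then the result of \cite{ES2} mentioned in the
introduction. Explicitly, let $p:V\to\PP^n$ be a finite linear
projection. One inclusion is \ref{push}. For the other, $p_*U_V$ is
trivial (see \cite{Be}), so the table of $U_V\otimes p^*E$ is a positive
multiple of that of $E$ for any bundle $E$ on $\PP^n$.

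It remains to prove ii). Let $W=Y_k\times\PP^{n-2}$, polarized by
$L=H+\xi$. There is a finite morphism $V'\to W$ under which $L$ pulls
back to $H'$. By \ref{push}, it suffices to show that $(W,gL)$ has no ACM
bundle. By Example~\ref{ex:Y},
\[ L^n=7\binom n2k^9. \]
The class $K^2-2c_2=2\,\mathrm{ch}_2$ is additive on products, and it
equals $(n-1)\xi^2$ on $\PP^{n-2}$. Hence
\[ \big(K_W^2-2c_2(W)\big)L^{n-2}
   =3\tau(Y_k)+(n-1)\xi^2L^{n-2}\geq3(3k^2-11)k^9. \]
Together with (\ref{eq:k}), this gives
\[ (n+1)(gL)^n<\big(K_W^2-2c_2(W)\big)(gL)^{n-2}
   \qquad(1\leq g\leq g_0), \]
and we conclude by \ref{anghel}. \qed

\begin{remark}\rm
For $n=2$ the two surfaces have the same Hilbert polynomial, so after
general projections they are points of one Hilbert scheme of $\PP^5$. The
cone of the first contains every supernatural table. By
(\ref{eq:linear}), the closed cone of the second contains none with
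$z_1-z_2\leq g_0$. We do not claim that the two surfaces are deformation
equivalent.
\end{remark}

\begin{remark}\rm
Each of our surfaces without Ulrich bundles is a finite cover of a
surface with $d<\tau$, and its polarization is the pull-back of the
polarization of that surface. We do not know whether every polarized
surface without Ulrich bundles arises in this way.
\end{remark}

\end{document}
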